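\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Flat structure from the expansion at a regular vector]
{Okubo Systems and Flat Basic Invariants\\ from the Expansion at a Regular Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato, Mano and Sekiguchi determined when an extended Okubo system induces a Saito structure (without metric) on its space of variables. They deduced that every irreducible well-generated complex reflection group has flat basic invariants. We give short proofs of both theorems. The first comes from a cyclic vector for a family of commuting matrices. For the second, we expand the inverse of the orbit map at a regular vector. The leading coefficients are the flat basic invariants, and the Okubo system follows because a polynomial contains no negative powers. The next coefficients give the potential vector field.
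\end{abstract}

\maketitle

\section{Introduction}

K.~Saito and his collaborators \cite{Sai,SYS} found that the orbit space of a finite real reflection group carries distinguished coordinates, the flat basic invariants. B.~Dubrovin \cite{Du} placed them in the theory of Frobenius manifolds. These constructions start from an invariant quadratic form, which a non-real irreducible reflection group does not have. The appropriate notion in that case is C.~Sabbah's Saito structure without metric \cite{Sab}, called a Saito structure below. M.~Kato, T.~Mano and J.~Sekiguchi \cite{KMS} related it to isomonodromic deformations of Okubo systems. Their paper has two theorems:
\begin{itemize}
\item[(I)] an extended Okubo system induces a Saito structure if and only if the last row of its matrix $T$ is a coordinate system, and that row then gives the flat coordinates \cite[Theorem~4.20]{KMS};
\item[(II)] for an irreducible well-generated complex reflection group $G$, the $G$-quotient system induces a Saito structure whose flat coordinates are basic invariants, unique up to constant factors when the degrees are distinct \cite[Theorem~5.6]{KMS}.
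\end{itemize}

In \cite{KMS}, (I) is obtained by diagonalizing $T$ on an open subset, applying Sabbah's theorem on primitive sections there, and continuing analytically. The proof of (II) develops a theory of logarithmic vector fields along monic divisors. It then brings a Pfaffian system to Okubo form by a gauge transformation, a study of local monodromy and estimates of degrees. Y.~Konishi, S.~Minabe and Y.~Shiraishi \cite{KoMiSh} gave a second proof of (II). They construct an almost Saito structure outside the discriminant, convert it to a Saito structure by an extension of Dubrovin's almost duality, and show that the result is polynomial. A.~Arsie and P.~Lorenzoni gave explicit constructions in low rank \cite{AL1} and for the infinite families \cite{AL2}.

The work closest to ours is I.~Satake's theory of good basic invariants \cite{Sat}, which are defined by Taylor expansion at a regular vector. Satake proved for real groups, and Konishi and Minabe \cite{KM} for well-generated groups, that these invariants are flat and that their Taylor coefficients determine the multiplication. Both papers compare them with a flat structure that has already been constructed.

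Here we reprove (I) and (II) in full, as Theorems~\ref{thm:I} and~\ref{thm:II}. The main point is that the expansion at a regular vector \emph{proves the existence} of the flat structure. We expand the linear coordinates in terms of the invariants and name the flat coordinates at the outset. One comparison of series then gives the equation $\dd\Y=\dd C\,\partial_n\Y$ for the fundamental solution $\Y$, and the Okubo form and the associativity are read off from it. No connection has to be integrated or extended across the discriminant, and neither local monodromy nor almost duality is used. We quote only the facts (F1)--(F3) of invariant theory in Section~\ref{sec:G}.

Some of the ideas are borrowed. The proof of (I) is the primitive section argument of \cite[Chapter~VII]{Sab}, carried out directly on matrices. The symmetry used in Lemma~\ref{lem:exp} is due to T.A.~Springer \cite{Sp} and is also Satake's starting point. Flat coordinates were related to expansions at infinity of solutions of Gauss--Manin systems by M.~Noumi \cite{No}. Finding a Pfaffian system from the asymptotics of its solution is standard in isomonodromy theory \cite{JMU}.

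Section~\ref{sec:Okubo} fixes the terminology for Okubo systems. Section~\ref{sec:Saito} recalls Saito structures and proves (I). Section~\ref{sec:G} proves (II), derives the potential vector field, and computes the flat basic invariants of $G_{26}$ by hand.

\section{Okubo system and its extension}\label{sec:Okubo}

Let $U\subset\C^n$ be a domain. Let $T$ and $\Omega$ be $(n\times n)$-matrices of holomorphic functions and of holomorphic $1$-forms on $U$, respectively. Let $B_\infty=\diag[\lambda_1,\dots,\lambda_n]$ be constant, with
\begin{equation}\label{eq:nonres}
\lambda_i-\lambda_j\notin\mathbb{Z}\setminus\{0\}.
\end{equation}

\begin{Definition}[\cite{KMS}]
The Pfaffian system
\begin{equation}\label{eq:Okubo}
\dd Y=-(zI-T)^{-1}(\dd z+\Omega)B_\infty Y
\end{equation}
is an \emph{extended Okubo system} if
\begin{gather}
[T,\Omega]=O,\qquad \Omega\wedge\Omega=O,\label{eq:comm}\\
\dd T+\Omega+[\Omega,B_\infty]=O,\qquad \dd\Omega=O.\label{eq:closed}
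\end{gather}
\end{Definition}

The $(i,j)$-entry of $\Omega+[\Omega,B_\infty]$ is $(1+\lambda_j-\lambda_i)\Omega_{ij}$, and the factor is non-zero by \eqref{eq:nonres}. Hence \eqref{eq:closed} is equivalent to
\begin{equation}\label{eq:C}
\Omega=\dd C,\qquad\text{where}\quad C_{ij}=-(1+\lambda_j-\lambda_i)^{-1}T_{ij}.
\end{equation}
Suppose that $T=T_0(x')-x_nI$ in coordinates $x=(x',x_n)$, $x'=(x_1,\dots,x_{n-1})$. Then \eqref{eq:Okubo} arises by substituting $x_n+z$ for $x_n$ in
\begin{equation}\label{eq:reduced}
\dd Y=T^{-1}\Omega B_\infty Y,
\end{equation}
which is called its \emph{reduced form}.

Condition \eqref{eq:nonres} is the assumption (A2) of \cite{KMS}. That paper makes three more:
\begin{itemize}
\item[(A1)] $T$ and $\Omega$ are diagonalizable at generic points;
\item[(A3)] the $n$ non-leading coefficients of $\det(zI-T)$ have independent differentials at generic points;
\item[(A4)] where the eigenvalues $z_i$ of $T$ are distinct, the trace $r_i$ of the residue of $-(zI-T)^{-1}B_\infty$ at $z=z_i$ is not $\pm1$.
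\end{itemize}
Our proofs do not need them. We check them for the $G$-quotient system in Proposition~\ref{prop:A}.

\section{Saito structure (without metric)}\label{sec:Saito}

\subsection{Definitions}

A \emph{Saito structure} \cite{Sab} on $U$ consists of a flat torsion-free connection $\nabla$ on $TU$, a commutative associative product $\star$ on $TU$ with a $\nabla$-horizontal unit $e$, and a vector field $E$. Writing $\Phi_X=X\star{}$, one requires that the connection
\begin{equation}\label{eq:hat}
\widehat\nabla=\nabla+\frac{\Phi}{z}-\Bigl(\frac{\Phi_E}{z}+\nabla E\Bigr)\frac{\dd z}{z}
\end{equation}
on the pull-back of $TU$ to $\C^\times\times U$ be flat. Functions $t_1,\dots,t_n$ are \emph{flat coordinates} if they are local coordinates at every point and the fields $\partial/\partial t_i$ are $\nabla$-horizontal.

\begin{Definition}
A Saito structure on $U$ is \emph{induced} by the extended Okubo system \eqref{eq:Okubo} if $TU$ has a $\nabla$-horizontal frame $e_1,\dots,e_n$ with $e_n=e$ such that
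\begin{equation}\label{eq:induced}
X\star e_i=\sum_j\Omega_{ij}(X)\,e_j,\qquad E\star e_i=-\sum_jT_{ij}\,e_j
\end{equation}
for all $i$ and all vector fields $X$.
\end{Definition}

For $i=n$ the first equation says
\begin{equation}\label{eq:dual}
X=\sum_j\Omega_{nj}(X)\,e_j .
\end{equation}
So the trivialization of $TU$ by this frame is the map $\varphi_{\mathbf e_n}$ of \cite[Section~4.2]{KMS}, and ``induced'' has the same meaning as there.

\subsection{Saito structure induced by an extended Okubo system}

\begin{Theorem}\label{thm:I}
The extended Okubo system \eqref{eq:Okubo} induces a Saito structure on $U$ if and only if $\dd T_{n1}\wedge\dots\wedge\dd T_{nn}$ vanishes nowhere on $U$. The structure is then unique, and
\[
t_j=C_{nj}=-w_j^{-1}T_{nj},\qquad w_j=1+\lambda_j-\lambda_n,\qquad 1\le j\le n,
\]
are flat coordinates.
\end{Theorem}

\begin{proof}
Suppose that an induced structure exists. By \eqref{eq:dual}, the forms $\Omega_{nj}=\dd t_j$ are the coframe dual to $(e_j)$. Thus they are independent everywhere and $e_j=\partial_j:=\partial/\partial t_j$. This determines $\nabla$ and $e$, and \eqref{eq:induced} determines $\star$ and $E=E\star e_n=\sum_jw_jt_j\partial_j$.

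Conversely, suppose that the $\dd t_j$ are independent everywhere. Put $C_k=\partial_kC$ and let $\epsilon_1,\dots,\epsilon_n$ be the standard row vectors. By \eqref{eq:comm}, the matrices $T,C_1,\dots,C_n$ commute. Since $C_{nj}=t_j$, we have $\epsilon_nC_k=\epsilon_k$. Consequently, if a matrix $A$ commutes with all $C_k$ and $\epsilon_nA=0$, then $\epsilon_kA=\epsilon_nAC_k=0$ for all $k$, so $A=O$. This gives the first two of the identities
\[
C_n=I,\qquad T=-\sum_kw_kt_kC_k,\qquad \epsilon_iC_k=\epsilon_nC_iC_k=\epsilon_kC_i .
\]
Define $\nabla\partial_i=0$, $E=\sum_kw_kt_k\partial_k$ and $\partial_k\star\partial_i=\sum_j(C_k)_{ij}\partial_j$. By these identities, $\star$ is commutative with unit $\partial_n$, and \eqref{eq:induced} holds with $e_i=\partial_i$. The product is associative because it is commutative and its multiplication operators commute.

The matrix of $\nabla E$ is $W=B_\infty+(1-\lambda_n)I$. Hence $\widehat\nabla\partial_i=\sum_j\Gamma_{ij}\partial_j$ with $\Gamma=\Omega/z+(T/z-W)\,\dd z/z$. The curvature
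\[
\dd\Gamma-\Gamma\wedge\Gamma
=\frac{\dd\Omega}{z}-\frac{\Omega\wedge\Omega}{z^2}
+\Bigl(\frac{\dd T+\Omega+[\Omega,B_\infty]}{z^2}+\frac{[T,\Omega]}{z^3}\Bigr)\wedge\dd z
\]
vanishes by \eqref{eq:comm} and \eqref{eq:closed}.
\end{proof}

\begin{Remark}
No hypothesis on the Jordan form of $T$ was used. The regular non-semisimple case was treated by H.~Kawakami and T.~Mano \cite{KaMa}.
\end{Remark}

\section{Flat basic invariants of a well-generated reflection group}\label{sec:G}

Let $G\subset{\rm GL}(V)$, $\dim V=n$, be a non-trivial irreducible finite group generated by $n$ complex reflections. Let $x_1,\dots,x_n$ be \emph{basic invariants}, that is, homogeneous generators of $\C[V]^G$, of degrees $2\le d_1\le\dots\le d_n=h$. Put
\[
w_i=d_i/h,\qquad E=\sum_iw_ix_i\,\partial/\partial x_i .
\]
A function $f$ has \emph{weight} $a$ if $Ef=af$, and a vector field $\xi$ has weight $a$ if $[E,\xi]=a\xi$. Linear forms on $V$ have weight $1/h$. For a reflecting hyperplane $H$, let $\ell_H$ be a linear form defining it, and let $m_H\ge2$ be the order of its pointwise stabilizer. Put
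\[
\Pi=\prod_H\ell_H^{m_H-1},\qquad \Delta=\prod_H\ell_H^{m_H}.
\]
We write $\doteq$ for equality up to a non-zero constant factor. The following facts hold for every choice of basic invariants.
\begin{itemize}
\item[(F1)] The map $\pi=(x_1,\dots,x_n)\colon V\to\C^n$ is onto and its fibres are the $G$-orbits. Its Jacobian determinant is $\doteq\Pi$. A polynomial that transforms under $G$ by the same character as $\Pi$ lies in $\Pi\,\C[x]$.
\item[(F2)] The invariant polynomial vector fields on $V$ form a free $\C[x]$-module with a homogeneous basis $\xi_1,\dots,\xi_n$. For any such basis, $\det(\xi_ix_j)\doteq\Delta$. The discriminant $\Delta$ is square-free as an element of $\C[x]$.
\item[(F3)] The basis can be numbered so that $\xi_i$ has weight $1-w_i$. Up to a constant factor, $\Delta$ is monic of degree $n$ in $x_n$.
\end{itemize}
Facts (F1) and (F2) are classical and hold for all reflection groups; see \cite[Chapter~6]{OT} and \cite{LT}. Fact (F3) is the usual characterization of well-generated groups \cite[Theorem~2.4]{Be}. It rests on the Shephard--Todd classification and is an input of \cite{KMS,KoMiSh} as well. Below, a \emph{basis} $\xi$ is always homogeneous and numbered as in (F3).

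By Schur's lemma, an invariant polynomial vector field of weight $0$ is a multiple of $E$. Hence $\xi_n\doteq E$, and $d_i<h$ for $i<n$. Put
\[
\mu_j=\frac{1-d_j}{h},\qquad \Lambda=\diag[1+\mu_1,\dots,1+\mu_n].
\]
Since $-1<\mu_j<0$, both $\Lambda$ and $\Lambda-I$ are invertible, and $B_\infty=-\Lambda$ satisfies \eqref{eq:nonres}. For this $B_\infty$ we have $\lambda_j-\lambda_i=w_j-w_i$, so the $w_j$ agree with those of Theorem~\ref{thm:I}.

\begin{Definition}\label{def:quot}
A \emph{$G$-quotient system} is an extended Okubo system on $V/G=\C^n$, in reduced form \eqref{eq:reduced} with respect to some basic invariants, such that $B_\infty=-\Lambda$ and the solutions are
\[
Y=\Lambda^{-1}(\xi_1y,\dots,\xi_ny)^t,\qquad y\in V^*,
\]
for some basis $\xi$.
\end{Definition}

The system so named in \cite[Remark~5.5]{KMS} is of this kind. We do not assume that one exists. The argument has three steps.
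\begin{description}
\item[\rm Step 1] We read off basic invariants $t$ from the expansion of $\pi^{-1}$ (Lemma~\ref{lem:exp}).
\item[\rm Step 2] We show that a certain matrix $\dd\Y\,J^{-1}$ is polynomial in $t$ (Lemma~\ref{lem:poly}).
\item[\rm Step 3] We compute this matrix from its leading term (Lemma~\ref{lem:key}).
\end{description}

Let $p=(0,\dots,0,1)$. By (F3) and homogeneity, $\Delta(p)\ne0$. Choose $q\in\pi^{-1}(p)$. Then $\Pi(q)\neq0$, so $x$ is a coordinate system on $V$ near $q$, and the differentials
\[
u_j=(\dd x_j)_q\in V^*,\qquad 1\le j\le n,
\]
are linear coordinates on $V$.

Let $f$ be holomorphic near $q$ and of weight $a\in\frac1h\mathbb Z$. Expand $f$ in powers of $x'$ and solve $Ef=af$ for each coefficient. This gives
\begin{equation}\label{eq:series}
f=\sum_{k\ge0}f_k(x')\,x_n^{a-k/h},\qquad f_k\in\C[x']\ \text{of weight}\ k/h,
\end{equation}
where $x_n^{1/h}$ is the branch with value $1$ at $q$. We regard \eqref{eq:series} as an element of $\C[x']((x_n^{-1/h}))$. It determines $f$, and it is compatible with products and derivatives. The symbol $O(x_n^{-m})$ denotes an element of $x_n^{-m}\C[x'][[x_n^{-1}]]$, or a matrix or $1$-form with such coefficients.

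\begin{Lemma}\label{lem:exp}
There are $a_j\in\C[x']$ of weight $w_j$ such that
\begin{equation}\label{eq:u}
u_j=x_n^{\mu_j}\bigl(h\delta_{jn}x_n+a_j(x')+O(x_n^{-1})\bigr).
\end{equation}
The polynomials $t_j=\delta_{jn}x_n+a_j(x')$ are basic invariants, and the matrix $J$ with entries $J_{ij}=\partial u_j/\partial t_i$ satisfies
\begin{equation}\label{eq:J}
J=\bigl(I+O(t_n^{-1})\bigr)\,t_n^{\Lambda-I}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\zeta$ be a primitive $h$-th root of unity. Since $\pi(\zeta q)=p$, there is $\gamma\in G$ with $\gamma q=\zeta q$. The linear map $\sigma=\zeta\gamma^{-1}$ fixes $q$ and satisfies $x_j\circ\sigma=\zeta^{d_j}x_j$. Differentiating at $q$, we get $u_j\circ\sigma=\zeta^{d_j}u_j$. Now $\sigma$ multiplies the $k$-th term of \eqref{eq:series} by $\zeta^k$. So the expansion of $u_j$ contains only terms with $k\equiv d_j\pmod h$. The only such term with $k<d_j$ occurs for $j=n$ and $k=0$, and its coefficient is $u_n(q)=h$ by Euler's identity. This proves \eqref{eq:u}.

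Let $j<n$. As $\dd u_j=\dd x_j$ at $q$, the linear part of $a_j$ is $x_j$. By weight, its other monomials involve only the $x_i$ with $d_i<d_j$. Thus the substitution $x\mapsto t$ is unitriangular, so $\C[t']=\C[x']$ and $\C[t]=\C[x]$.

Finally, $\dd(hx_n^{1/h})=x_n^{\mu_n}\dd x_n$, so \eqref{eq:u} gives $\dd u_j=x_n^{\mu_j}\bigl(\dd t_j+O(x_n^{-1})\bigr)$ for all $j$. Here $x_n$ may be replaced by $t_n$, because $x_n^b=t_n^b(1-a_n/t_n)^b=t_n^b\bigl(1+O(t_n^{-1})\bigr)$ for every $b$. The result is \eqref{eq:J}.
\end{proof}

From now on we use the coordinates $t$ and write $\partial_k=\partial/\partial t_k$. For a basis $\xi$, put
\begin{equation}\label{eq:Y}
K=(\xi_it_j)_{i,j},\qquad \Y=\Lambda^{-1}(\xi_iu_j)_{i,j}=\Lambda^{-1}KJ .
\end{equation}
The entries of these matrices and of their derivatives are rational functions on $V$, so identities between them can be checked near $q$. In the next lemma, (i) is D.~Bessis's normalization \cite{Be}, and (ii) uses a divisibility argument familiar from \cite{So}.

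\begin{Lemma}\label{lem:poly}
{\rm(i)} The basis $\xi$ can be chosen so that $K=t_nI+K_0(t')$. Then $\xi_n=E$.

{\rm(ii)} The entries of $(\partial_k\Y)J^{-1}$ belong to $\C[t]$ for $1\le k\le n$.
\end{Lemma}

\begin{proof}
(i) The polynomial $K_{ij}$ has weight $1-w_i+w_j<2$, so $K=t_nK_1(t')+K_0(t')$. The coefficient of $t_n^n$ in $\det K\doteq\Delta$ is $\det K_1$, which is therefore a non-zero constant by (F3). The $(i,j)$-entries of $K_1$ and $K_1^{-1}$ are polynomials of weight $w_j-w_i$. Hence $K_1^{-1}(\xi_1,\dots,\xi_n)^t$ is a basis with the required property. For this basis, $\xi_n\doteq E$ and $\partial_n(\xi_nt_n)=1$, so $\xi_n=E$.

(ii) Up to a constant, the $(i,j)$-entry is
\[
f=\sum_a\partial_k(\xi_iu_a)\,\frac{\partial t_j}{\partial u_a}.
\]
This is the value of $\dd t_j$ on the derivative of the equivariant map $\xi_i\colon V\to V$ along $\partial_k$. Since $\dd t_j$ and $\partial_k$ are $G$-invariant, so is $f$. By Cramer's rule, $\Pi\,\partial_k$ is a polynomial vector field on $V$. So $\Pi f$ is a polynomial that transforms like $\Pi$, and $f\in\C[t]$ by (F1).
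\end{proof}

We fix $\xi$ as in (i).

\begin{Lemma}\label{lem:key}
There is a polynomial matrix $C=t_nI+C_0(t')$, with $C_{ij}$ of weight $1-w_i+w_j$, such that
\begin{equation}\label{eq:key}
\dd\Y=\dd C\,J,\qquad EC=K,\qquad \dd C\wedge\dd C=O.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:J} and Lemma~\ref{lem:poly}(i), there is a polynomial matrix $N(t')$ with
\[
\Lambda\Y=KJ=\bigl(I+N\,t_n^{-1}+O(t_n^{-2})\bigr)\,t_n^{\Lambda}.
\]
As $\Y_{ij}$ has weight $1+\mu_i$, the entry $N_{ij}$ has weight $1+\mu_i-\mu_j=1-w_i+w_j$. Put $C=t_nI+\Lambda^{-1}N$. Differentiation gives $\dd\Y=\bigl(\dd C+O(t_n^{-1})\bigr)t_n^{\Lambda-I}$, and so by \eqref{eq:J}
\[
\dd\Y\,J^{-1}=\dd C+O(t_n^{-1}).
\]
The left side is polynomial by Lemma~\ref{lem:poly}(ii). Hence the remainder is zero, which is the first identity. Contracting it with $E$ and using $E\Y=\Lambda\Y=KJ$, we get the second.

The $\dd t_n$-component of the first identity is $\partial_n\Y=J$, and the coefficients of $\dd C$ do not depend on $t_n$. So applying $\partial_n$ to the first identity yields
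\begin{equation}\label{eq:dJ}
\dd J=\dd C\,\partial_nJ .
\end{equation}
Therefore $O=\dd(\dd C\,J)=-(\dd C\wedge\dd C)\,\partial_nJ$. The matrix
\begin{equation}\label{eq:dnJ}
\partial_nJ=\bigl(\Lambda-I+O(t_n^{-1})\bigr)\,t_n^{\Lambda-2I}
\end{equation}
is invertible over the ring of series because $\Lambda-I$ is invertible. The third identity follows.
\end{proof}

\begin{Theorem}\label{thm:II}
Let $G$ be an irreducible well-generated complex reflection group.
\begin{enumerate}
\item[\rm(i)] The matrices $T=-K$, $\Omega=\dd C$, $B_\infty=-\Lambda$ define a $G$-quotient system. It induces a Saito structure on the whole of $V/G$. The basic invariants $t_1,\dots,t_n$ of Lemma~\ref{lem:exp}, of degrees $d_1,\dots,d_n$, are the flat coordinates given by Theorem~\ref{thm:I}.
\item[\rm(ii)] Every $G$-quotient system induces a Saito structure on $V/G$, and its flat coordinates differ from $t$ by an invertible degree-preserving linear transformation. In particular, if $d_1<\dots<d_n$, the flat basic invariants are unique up to constant factors.
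\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By Lemma~\ref{lem:key}, the matrices $\partial_kC$ commute and $T=-\sum_kw_kt_k\partial_kC$. This gives \eqref{eq:comm}. By the weights, $T_{ij}=-(1-w_i+w_j)C_{ij}$, which is \eqref{eq:C}. Moreover $T=-K_0(t')-t_nI$ and
\[
\dd\Y=\Omega J=\Omega K^{-1}\Lambda\Y=T^{-1}\Omega B_\infty\Y,\qquad \det\Y\doteq\Delta/\Pi\neq0 .
\]
So we have a $G$-quotient system. Since $\xi_n=E$, we have $T_{nj}=-w_jt_j$, and Theorem~\ref{thm:I} gives the rest.

(ii) Consider another $G$-quotient system, with basic invariants $\hat x$, matrix $\hat T$ and basis $\hat\xi$. As $d_i<h$ for $i<n$, we have $\C[\hat x']=\C[t']$ and $\hat x_n\in ct_n+\C[t']$ with $c\ne0$. Expressing $\hat\xi$ in terms of $\xi$, we see that the system has a fundamental solution $S\Y$, where $S$ is invertible and $S_{ij}$ is a polynomial of weight $w_j-w_i<1$. Thus $\partial_nS=O$, and the equations of the two systems in the direction $\partial_n$ give
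\[
c\,\hat T^{-1}\Lambda S=S\,T^{-1}\Lambda .
\]
Multiply by $-t_n$ and let $t_n\to\infty$ with $t'$ fixed. This gives $\Lambda S=S\Lambda$. So $S_{ij}=0$ unless $d_i=d_j$, and in that case $S_{ij}$ has weight $0$ and is constant. The displayed equation now reads $\hat T=c\,STS^{-1}$. Hence the last row of $\hat T$ is the last row of $T$ times $cS_{nn}S^{-1}$. By Theorem~\ref{thm:I}, the system induces a Saito structure with flat coordinates $cS_{nn}(t_1,\dots,t_n)S^{-1}$.
\end{proof}

\begin{Proposition}\label{prop:A}
A $G$-quotient system satisfies {\rm(A1)}, {\rm(A3)} and {\rm(A4)}.
\end{Proposition}

\begin{proof}
Since $\hat T=c\,STS^{-1}$ above, it suffices to treat the system of Theorem~\ref{thm:II}(i). We have $\det(zI-T)\doteq\Delta(t',t_n+z)$, and $\Delta$ is square-free. So the eigenvalues $z_i$ of $T$ are distinct at a generic point. Near such a point choose $P$ with $P^{-1}TP=Z=\diag[z_i]$. By \eqref{eq:comm}, $P^{-1}\Omega P=\diag[\omega_i]$ for some $1$-forms $\omega_i$. This is (A1).

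Conjugate the first equation of \eqref{eq:closed} by $P$, using $P^{-1}\dd T\,P=\dd Z+[P^{-1}\dd P,Z]$. A commutator with a diagonal matrix has zero diagonal, so $\dd z_i=-\omega_i$. The forms $\dd t_j=\Omega_{nj}$ are linear combinations of the $\omega_i$. Hence the $\dd z_i$ are independent, and (A3) follows because the $z_i$ are distinct.

By Liouville's formula, $r_i$ is the residue of $\partial_n\log\det\Y$ at the corresponding zero of $\Delta(t',\cdot)$. For generic $t'$, a point of $V$ above this zero lies on exactly one hyperplane $H$. There $\det\Y\doteq\Delta/\Pi$ vanishes to order $1$ and $\Delta$ to order $m_H$. Thus $r_i=1/m_H$ generically, and (A4) follows by continuity.
\end{proof}

A \emph{potential vector field} is a tuple $(g_1,\dots,g_n)$ such that $C_{ij}=\partial_ig_j$ and $g_j$ has weight $1+w_j$. Substituting $x_n=t_n-a_n$ in \eqref{eq:u}, we can write
\begin{equation}\label{eq:b}
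u_j=t_n^{\mu_j}\bigl(h^{\delta_{jn}}t_j+b_j(t')\,t_n^{-1}+O(t_n^{-2})\bigr),
\end{equation}
where $b_j$ is a polynomial of weight $1+w_j$.

\begin{Corollary}\label{cor:pot}
The Saito structure of Theorem~\ref{thm:II}{\rm(i)} has the polynomial potential vector field
\[
g_j=t_jt_n+\frac{b_j}{\mu_j}\quad(j<n),\qquad g_n=\frac{t_n^2}{2}+\frac{b_n}{\mu_n}.
\]
\end{Corollary}

\begin{proof}
Let $i,k<n$. By \eqref{eq:dJ}, $\partial_kJ=(\partial_kC)\,\partial_nJ$. Compare the coefficients of $t_n^{\mu_j-1}$ in the $(i,j)$-entry, using \eqref{eq:dnJ} and \eqref{eq:b}. We get $\partial_k\partial_ib_j=\mu_j\partial_kC_{ij}$, that is, $\partial_k\partial_ig_j=\partial_kC_{ij}$. The last equation also holds when $i=n$ or $k=n$, because $C_{nj}=t_j$ and $\partial_nC=I$. So $\partial_ig_j-C_{ij}$ is a constant of positive weight, hence zero.
\end{proof}

\begin{Example}
Let $G=G_{26}$, with degrees $6,12,18$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of the cubes of the standard coordinates $v_1,v_2,v_3$. The basic invariants used in \cite[Example~5.10]{KMS} are
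\begin{gather*}
x_1=s_1^2-12s_2,\qquad x_2=s_1^4+216s_1s_3,\\
x_3=-27s_3^2+18s_1s_2s_3-4s_2^3-4s_1^3s_3+s_1^2s_2^2 .
\end{gather*}
Take $q$ with $s_1=s_2=0$ and $-27s_3^2=1$. Each $v_a$ solves $v^9-s_1v^6+s_2v^3=s_3$, so Lagrange inversion gives
\[
v_a=\sum_{r\ge0}\frac{\kappa_a^{1-3r}}{1-3r}\,[y^r]\bigl(1-s_1y+s_2y^2\bigr)^{(3r-1)/9}.
\]
Here the $\kappa_a^3$ are the three cube roots of $s_3$, and $[y^r]$ extracts the coefficient of $y^r$. The subseries with $r\equiv2,1,0\pmod 3$ are linear combinations of $v_1,v_2,v_3$. Their differentials at $q$ show that they are proportional to $u_1,u_2,u_3$.

In the expansion \eqref{eq:series}, $s_2$ starts at $k=6$ with $-x_1/12$, and $s_1s_3$ starts at $k=12$ with $x_2/216$. Up to terms with $k>12$ and $k>18$, respectively,
\[
u_2\doteq s_3^{-11/9}\Bigl(s_1s_3-\frac{s_2^2}{9}\Bigr),\qquad
u_3\doteq s_3^{1/9}\Bigl(1-\frac{s_1s_2}{81s_3}+\frac{4s_2^3}{2187s_3^2}\Bigr).
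\]
By \eqref{eq:b}, $(u_3/18)^{18}=t_3+O(t_3^{-1})$. So $t_3$ equals $-27s_3^2+6s_1s_2s_3-\frac89s_2^3$ up to terms with $k>18$. Hence
\[
t_1=x_1,\qquad t_2=x_2-\frac{x_1^2}{6},\qquad t_3=x_3+\frac{x_1x_2}{216}-\frac{7x_1^3}{3888}.
\]
Up to constant factors, these are the invariants found in \cite{KMS} from the matrices of the Pfaffian system.
\end{Example}

\begin{Remark}
Assign the degree $d_j$ to both $t_j-t_j(q)$ and $u_j-u_j(q)$. By \eqref{eq:b}, these two local coordinates agree up to terms of degree greater than $d_j$. This is Satake's condition for $t$ to be good \cite{Sat}. So Theorem~\ref{thm:II} also recovers the flatness of good basic invariants, proved in \cite[Theorem~7.3]{KM}. Corollary~\ref{cor:pot} is the counterpart, for the inverse expansion, of the formula for the potential vector field in \cite{KM}.
\end{Remark}

\end{document}
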